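\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Branching of the Landau--Pekar dynamics]{Branching of the Landau--Pekar dynamics\\ for a strongly coupled polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
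We study the Fr\"ohlich dynamics at large coupling $\alpha$ for a coherent phonon field and a general electron state. The Landau--Pekar product approximation is known for times $o(\alpha)$. We show that it fails at times of order $\alpha$ unless the electron starts in a non-degenerate eigenstate or in the continuous subspace. On the time scale $\alpha^2$, where the field moves, we prove that the field converges to a statistical mixture of classical trajectories, one for each bound state and one for the continuum. For generic initial fields with a suitable Coulomb tail this holds for every electron state of finite energy and all times of order $\alpha^2$.
\end{abstract}

\maketitle

\section{Introduction and Main result}

\subsection{Setting of the problem}

An electron in an ionic crystal polarizes the lattice around it. In Fr\"ohlich's model \cite{Fr} the polarization is a quantum field, whereas Landau and Pekar \cite{LaPe} describe it classically. Frank and Gang \cite{FG} proved that for a large coupling constant $\alpha$ the two descriptions agree for times $o(\alpha)$. They asked for an extension to the time scale $\alpha^2$, on which the field changes by order one. This has since been achieved when the electron starts in the ground state of the potential created by the field. Here we treat general electron states.

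Let $\F$ be the bosonic Fock space over $L^2=L^2(\R^3)$, with vacuum $\Omega$, number operator $N$ and $[a_k,a_{k'}^*]=\delta(k-k')$. We write $\Phi(g)=a(g)+a^*(g)$ and $\epsilon=\alpha^{-1}\le1$. In strong coupling units the Hamiltonian in $\HH=L^2\otimes\F$ is
\[
H=-\Delta+\epsilon\Phi(G)+\NN,\qquad G_x(k)=\frac{e^{ik\cdot x}}{|k|},\qquad \NN=\epsilon^2N .
\]
This is the operator of \cite{FG}, where $b_k=\epsilon a_k$ is used. For $\phi\in L^2$ let $W_\phi=e^{\alpha(a^*(\phi)-a(\phi))}$, so that $W_\phi^*b_kW_\phi=b_k+\phi(k)$. We study
\[
\Psi_t=e^{-iHt}\,\psi_0\otimes W_{\phi_0}\Omega,\qquad \psi_0\in H^1(\R^3),\quad\|\psi_0\|=1,\quad \phi_0\in L^2,
\]
with $\psi_0$ and $\phi_0$ independent of $\alpha$. Put
\[
Z_\phi(x)=\int e^{-ik\cdot x}\phi(k)\frac{dk}{|k|},\qquad
\sigma_\psi(k)=\frac1{|k|}\int|\psi(x)|^2e^{ik\cdot x}\,dx,
\]
and $V_\phi=2\re Z_\phi$, $h_\phi=-\Delta+V_\phi$. The Landau--Pekar equations are
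\begin{equation}\label{eq:LP}
i\partial_t\psi_t=h_{\phi_t}\psi_t,\qquad i\alpha^2\partial_t\phi_t=\phi_t+\sigma_{\psi_t}.
\end{equation}
They have a unique global solution, which is bounded in $H^1\times L^2$ uniformly in $t$ and $\alpha$ \cite[Lemma 2.1]{FG}. The error of the Landau--Pekar approximation is
\[
R(t)=\Psi_t-e^{-i\int_0^t\omega}\,\psi_t\otimes W_{\phi_t}\Omega,\qquad \omega(t)=-\re\la\phi_t,\sigma_{\psi_t}\ra .
\]
For $\psi_0\in H^4$, $\la k\ra^3\phi_0\in L^2$ and $|t|\le\alpha$, it is shown in \cite{FG} that $\|R(t)\|\le C\alpha^{-1}(1+|t|)$. It is also shown that the two partial traces of $|\Psi_t\ra\la\Psi_t|$ are within $C\alpha^{-2}(1+t^2)$ of the corresponding pure states in trace norm.

\subsection{Main result}

The essential spectrum of $h_\phi$ is $[0,\infty)$. Let $e_1(\phi)\le e_2(\phi)\le\dots\le0$ be the min-max values, and let $\OO_j\subset L^2$ be the set of $\phi$ for which $e_j(\phi)$ is a simple negative eigenvalue. For $\phi\in\OO_j$ let $u_j(\phi)$ be a real normalized eigenfunction. If $\phi_0\in\OO_j$, the \emph{$j$-th branch} is the maximal solution in $\OO_j$ of
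\begin{equation}\label{eq:branch}
i\partial_s\phi^j_s=\phi^j_s+\sigma_{u_j(\phi^j_s)},\qquad \phi^j_0=\phi_0 .
\end{equation}
We denote its interval of existence by $I_j$. Equation \eqref{eq:branch} does not contain $\alpha$. It is the field equation in \eqref{eq:LP} in the slow time $s=\alpha^{-2}t$, with the electron kept in the $j$-th eigenstate. The \emph{free branch} is
\[
\phi^0_s=e^{-is}\phi_0,\qquad s\in\R .
\]
To treat the continuous spectrum we need a long-range condition of the type familiar from scattering theory.

\begin{assumption}\label{ass}
For some $\kappa\in(0,1]$ and $C>0$,
\[
|Z_{\phi_0}(x)|+\la x\ra|\nabla Z_{\phi_0}(x)|\le C\la x\ra^{-\kappa}.
\]
\end{assumption}

We first state what our result says about the distribution of the field. Let $\gamma_t(k,k')=\la\Psi_t,b_{k'}^*b_k\Psi_t\ra$ be the one-phonon density matrix.

\begin{theorem}\label{thm:born}
Let $\phi_0$ satisfy Assumption \ref{ass} and let $T>0$. Suppose that
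\[
\psi_0=\psi^0+\sum_{j\in\mathcal J}c_j\,u_j(\phi_0),\qquad \psi^0=1_{(0,\infty)}(h_{\phi_0})\psi_0,
\]
where $\phi_0\in\OO_j$ and $[-T,T]\subset I_j$ for all $j$ in the finite or infinite set $\mathcal J$. Put $p_0=\|\psi^0\|^2$ and $p_j=|c_j|^2$. Then, as $\alpha\to\infty$, uniformly in $|s|\le T$,
\begin{gather}
\tr\Big|\gamma_{\alpha^2s}-\sum_{j\in\mathcal J\cup\{0\}}p_j|\phi^j_s\ra\la\phi^j_s|\Big|\to0,\label{eq:born1}\\
\big\la\Psi_{\alpha^2s},e^{i\epsilon\Phi(g)}\Psi_{\alpha^2s}\big\ra\to\sum_{j\in\mathcal J\cup\{0\}}p_j\,e^{2i\re\la g,\phi^j_s\ra}\qquad\text{for every } g\in L^2 .\label{eq:born2}
\end{gather}
\end{theorem}

Thus the field follows the $j$-th branch with probability $p_j$. The next theorem shows that, for generic fields in a natural class, the hypotheses restrict neither $\psi_0$ nor $T$. For a complex polarization charge $\rho$ put
\[
\phi[\rho](k)=-\frac1{|k|}\int\rho(x)e^{ik\cdot x}\,dx .
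\]
Let $\mathcal X$ be the Hilbert space of $\rho$ with $\la x\ra^4\rho\in H^1$, and let $\mathcal X_1$ be the open subset where $|\int\rho\,dx-1|<1$. The equilibrium field $-\sigma_\psi=\phi[|\psi|^2]$ of any normalized $\psi$ has $\int\rho\,dx=1$.

\begin{theorem}\label{thm:generic}
For all $\rho$ in a dense $G_\delta$ subset of $\mathcal X_1$, the field $\phi_0=\phi[\rho]$ satisfies the hypotheses of Theorem \ref{thm:born} for every normalized $\psi_0\in H^1$ and every $T>0$. Moreover, $\phi_0\in\OO_1$ and $I_1=\R$ for every $\rho\in\mathcal X_1$.
\end{theorem}

Theorem \ref{thm:born} comes from a more precise description of each spectral component. Along the $j$-th branch choose $u^j_s=u_j(\phi^j_s)$ continuous in $s$. Let $\mathcal R^j_s$ be the inverse of $h_{\phi^j_s}-e_j(\phi^j_s)$ on $\{u^j_s\}^\perp$, extended by zero, and put
\[
S_j(s)=\int_0^s\Big(e_j(\phi^j_{s'})-\re\la\phi^j_{s'},\sigma_{u^j_{s'}}\ra\Big)ds' .
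\]
As in \cite{Mi,LMRSS}, the fluctuations $\Upsilon^j_s\in\F$ are defined by the Bogoliubov equation
\begin{equation}\label{eq:bog}
i\partial_s\Upsilon^j_s=(N-\mathcal A^j_s)\Upsilon^j_s,\quad\Upsilon^j_0=\Omega,\qquad
\mathcal A^j_s=\la u^j_s,\Phi(G)\mathcal R^j_s\Phi(G)u^j_s\ra_{L^2}.
\end{equation}
Finally, let $A=1-\Delta+\NN$, and let $\HH_\pm$ be the spaces with norms $\|\Theta\|_\pm=\|A^{\pm1/2}\Theta\|$. The operator $\NN_\phi=W_\phi\NN W_\phi^*$ measures the squared $L^2$ distance of the field from $\phi$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
{\rm(a)} Let $\phi_0\in\OO_j$ and $\psi_0=u^j_0$. For every compact interval $J\subset I_j$ there is a $C$ such that for all $s\in J$ and $\alpha\ge1$,
\begin{gather}
\big\|\Psi_{\alpha^2s}-e^{-i\alpha^2S_j(s)}\,u^j_s\otimes W_{\phi^j_s}\Upsilon^j_s\big\|_+\le C\alpha^{-1},\label{eq:maina}\\
\la\Psi_{\alpha^2s},\NN_{\phi^j_s}\Psi_{\alpha^2s}\ra\le C\alpha^{-2}.\label{eq:mainN}
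\end{gather}
{\rm(b)} Let $\phi_0$ satisfy Assumption \ref{ass} and let $\psi_0=1_{(0,\infty)}(h_{\phi_0})\psi_0$. Then for every $T>0$,
\[
\lim_{\alpha\to\infty}\ \sup_{|s|\le T}\ \la\Psi_{\alpha^2s},\NN_{\phi^0_s}\Psi_{\alpha^2s}\ra=0 .
\]
\end{theorem}

For instance, (b) with $\phi_0=0$ says that a bare electron does not build up a classical polarization cloud in any time of order $\alpha^2$.

Our last theorem determines when a single product state stops being a good approximation. It needs no decay or spectral hypothesis on $\phi_0$.

\begin{theorem}\label{thm:sharp}
Let $\psi_0\in H^1$ be normalized and let $\phi_0\in L^2$.

{\rm(a)} $\|R(t)\|\le C\alpha^{-1}(1+|t|)$ for all $t\in\R$ and $\alpha\ge1$.

{\rm(b)} Suppose that $\psi_0$ is an eigenfunction for a simple eigenvalue of $h_{\phi_0}$, or that it is orthogonal to all eigenfunctions. Then $\sup_{|t|\le T\alpha}\|R(t)\|\to0$ as $\alpha\to\infty$, for every $T>0$.

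{\rm(c)} For every other $\psi_0$ there are $c,t_0>0$ such that
\[
\inf_{v\in L^2,\ \Xi\in\F}\|\Psi_t-v\otimes\Xi\|\ge c\,\alpha^{-1}|t|\qquad\text{whenever } t_0\le|t|\le c\alpha .
\]
For these $t$, both partial traces of $|\Psi_t\ra\la\Psi_t|$ have trace distance at least $2c^2\alpha^{-2}t^2$ from every pure state.
\end{theorem}

So the time scale and both rates in \cite{FG} are optimal for all data outside the two classes in (b). In particular, the theorems of \cite{FG} cannot be extended to times of order $\alpha^2$ in their original form.

On the scale $\alpha^2$ some questions remain open. We do not treat degenerate eigenvalues or zero-energy eigenstates, and we do not continue a branch past a crossing or past the threshold. Theorem \ref{thm:generic} shows that these cases are exceptional in $\mathcal X_1$. Also, Theorem \ref{thm:main}(b) gives neither a rate nor a norm approximation of the state.

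\subsection{Comparison with earlier results}

For general $\psi_0$, the results of Frank and Schlein \cite{FS}, Frank and Gang \cite{FG} and Griesemer \cite{Gr} cover times $o(\alpha)$. Theorem \ref{thm:sharp}(a) carries the norm bound of \cite{FG} to the energy space; that its hypotheses can be weakened is already remarked there. The quasi-classical limit of Correggi, Falconi and Olivieri \cite{CFO} allows general states, in a regime without back-reaction on the field.

Longer times have been reached when $\psi_0$ is the ground state of $h_{\phi_0}$. Times $o(\alpha^2)$ are treated in \cite{Gr} for Pekar minimizers, and by Leopold, Rademacher, Schlein and Seiringer \cite{LRSS} for $\phi_0\in\OO_1$. Times of order $\alpha^2$ are treated by Mitrouskas \cite{Mi} for Pekar minimizers, and by Leopold, Mitrouskas, Rademacher, Schlein and Seiringer \cite{LMRSS} for $\phi_0\in\OO_1$, as long as the spectral gap stays open. Feliciangeli, Rademacher and Seiringer \cite{FRS} proved that it does so for all times if the energy is close to its minimum.

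Theorem \ref{thm:main}(a) is closest to \cite{LMRSS}. There the approximation is centered at the solution of \eqref{eq:LP} and holds in $\HH$ with error $O(\alpha^{-1})$. The analogue of \eqref{eq:mainN} is proved there with $\alpha^{-1/2}$ in place of $\alpha^{-2}$, under an additional condition on $\phi_0$. We allow excited states and work in the energy norm. We know of no earlier counterpart of Theorem \ref{thm:main}(b), of Theorems \ref{thm:born} and \ref{thm:generic}, or of the dichotomy in Theorem \ref{thm:sharp}.

For finitely many slow degrees of freedom, a splitting along isolated electronic levels is familiar from Born--Oppenheimer theory \cite{Ha,ST}, and our expansion in Section \ref{sec:bound} is of that type. The main difficulty here is the continuum. There is no gap, and one has to exclude that a small deformation of the field traps the electron and is then amplified by it. We show that if a deformation of size $\delta$ binds the electron at positive energy, then the resulting force on the field is $O(\delta\sqrt{\log(1/\delta)})$. This is small enough for a uniqueness argument of Osgood type. The tools that we borrow are credited where they are used.

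%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Outline of the proof}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\alpha$, and $M$ denotes a sufficiently large constant.

\subsection{Well-posedness of the branch equations}

The Plancherel, Sobolev and H\"older inequalities give
\begin{equation}\label{eq:Z}
\|Z_\phi\|_6\lesssim\|\nabla Z_\phi\|\lesssim\|\phi\|,\qquad
\|Z_\phi u\|\lesssim\|\phi\|\|u\|^{1/2}\|\nabla u\|^{1/2}.
\end{equation}
Multiplication by $Z_\phi$ is compact from $H^1$ to $L^2$, and every function in $C_c^\infty$ is of the form $Z_\phi$. From \eqref{eq:Z} and $\la u,Z_\phi u\ra=\la\sigma_u,\phi\ra$ we get, with universal constants,
\begin{gather}
\|\sigma_u-\sigma_v\|\lesssim(\|u\|_{H^1}+\|v\|_{H^1})\|u-v\|,\label{eq:sigma}\\
h_\phi+\|\phi\|^2+M\asymp1-\Delta+\|\phi\|^2 .\label{eq:coercive}
\end{gather}
Eigenfunctions of $h_\phi$ lie in $H^2$ and are therefore continuous. By unique continuation for potentials in $L^{3/2}_{\rm loc}$ \cite{JK}, they cannot vanish on a non-empty open set. Hence
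\begin{equation}\label{eq:ucp}
\text{a product of two eigenfunctions of $h_\phi$ is not identically zero.}
\end{equation}

\begin{lemma}\label{lem:branch}
The set $\OO_j$ is open and \eqref{eq:branch} defines a smooth local flow on it. The energy $e_j(\phi^j_s)+\|\phi^j_s\|^2$ is conserved. The norms $\|\phi^j_s\|$, $\|\partial_s\phi^j_s\|$ and $\|u^j_s\|_{H^1}$ are bounded in terms of $\|\phi_0\|$ alone. At a finite endpoint of $I_j$ the branch has a limit in $L^2\setminus\OO_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} and analytic perturbation theory, $\OO_j$ is open. On it, the eigenprojection and the reduced resolvent depend smoothly on $\phi$ as operators from $H^{-1}$ to $H^1$. So the vector field is smooth. The derivative of the energy is $2\re\la\sigma_{u^j_s}+\phi^j_s,\partial_s\phi^j_s\ra=0$. The bounds follow from \eqref{eq:coercive} and \eqref{eq:sigma}, and they imply the last assertion.
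\end{proof}

\subsection{Form bounds and moving frames}

For $\Lambda\ge0$ let $G^>=G1_{|k|>\Lambda}$ and $G^<=G-G^>$. By rearrangement,
\[
\sup_p\int_{|k|>\Lambda}\la p+k\ra^{-2}\frac{dk}{|k|^2}\lesssim(1+\Lambda)^{-1}.
\]
The Schwarz inequality in $k$ then gives, as in \cite[Lemma 10]{FS},
\begin{equation}\label{eq:FS}
\|a(G^>)\Theta\|\lesssim(1+\Lambda)^{-1/2}\|(1-\Delta)^{1/2}N^{1/2}\Theta\| .
\end{equation}
Since $a(G^>)$ lowers $N$ by one, we deduce
\begin{equation}\label{eq:UV}
\|\epsilon\Phi(zG^>)\Theta\|_-\lesssim(1+\Lambda)^{-1/2}\|\Theta\|_+\qquad\text{for } z\in\mathbb C,\ |z|=1 .
\end{equation}
We also have the standard bound $\|\epsilon\Phi(g)\Theta\|\le2\sup_x\|g_x\|\,\|(\NN+\epsilon^2)^{1/2}\Theta\|$, which applies to $g=G^<$. Hence $H$ is defined by a closed form on $\HH_+$, and $H+M\asymp A$. It follows that $e^{-iHt}$ is uniformly bounded on $\HH_\pm$ and that $\|\Theta\|_+\asymp\|(H+M)\Theta\|_-$. Moreover,
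\begin{equation}\label{eq:Nlip}
\big|\|\NN_\phi^{1/2}\Theta\|-\|\NN_{\phi'}^{1/2}\Theta\|\big|\le\|\phi-\phi'\|\|\Theta\|,
\end{equation}
so $W_\phi$ is uniformly bounded on $\HH_\pm$ for bounded $\phi$. We have
\begin{equation}\label{eq:K}
K_\phi:=W_\phi^*HW_\phi-\|\phi\|^2=h_\phi+\epsilon\Phi(G+\phi)+\NN .
\end{equation}

Suppose that $i\alpha^2\partial_t\phi_t=\phi_t+\sigma_t$ for some continuous curve $\sigma_t$ in $L^2$, and put
\[
\mathcal W_t=\exp\Big(i\int_0^t\re\la\phi_{t'},\sigma_{t'}\ra\,dt'\Big)W_{\phi_t}.
\]
The usual formula for the derivative of a Weyl operator \cite[Appendix A]{FG} reads
\[
i\partial_tW_{\phi_t}=W_{\phi_t}\big(\alpha\Phi(i\partial_t\phi_t)-\alpha^2\im\la\phi_t,\partial_t\phi_t\ra\big).
\]
Together with \eqref{eq:K} it gives, for $X\in C(\HH_+)\cap C^1(\HH_-)$,
\begin{equation}\label{eq:frame}
(i\partial_t-H)\mathcal W_tX_t=\mathcal W_t(i\partial_t-L_t)X_t,\qquad
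L_t=h_{\phi_t}+\epsilon\Phi(G-\sigma_t)+\NN .
\end{equation}
We shall use this along the branches and along the solution of \eqref{eq:LP}.

\subsection{Reduction of the proof of the main result}

Theorem \ref{thm:main}(a) is proved in Section \ref{sec:bound}. Part (b) rests on the following bound for
\[
\Pi=\epsilon\Phi(-iG)=i[\epsilon\Phi(G),N],
\]
which we prove in Section \ref{sec:scatt}.

\begin{proposition}\label{prop:force}
Let $\phi_0$ satisfy Assumption \ref{ass} and let $I\subset(0,\infty)$ be a compact interval. There is a constant $C$, and for each $\lambda\ge1$ an $\epsilon_\lambda>0$, with the following property. Let $\epsilon\le\epsilon_\lambda$, $E\in I$ and $\phi=e^{-i\theta}\phi_0$ with $\theta\in\R$. If $\Theta\in D(K_\phi)$ satisfies $\|(K_\phi-E)\Theta\|\le\epsilon\|\Theta\|$, then
\[
|\la\Theta,\Pi\Theta\ra|\le C\big\la\Theta,(\lambda\NN+e^{-\lambda^2})\Theta\big\ra .
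\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $\Xi\in\HH_+$ put $\Theta_s=W_{\phi^0_s}^*e^{-iH\alpha^2s}\Xi$ and $n_\Xi(s)=\la\Theta_s,\NN\Theta_s\ra$. By \eqref{eq:frame} with $\sigma_t=0$,
\begin{equation}\label{eq:nprime}
n_\Xi'(s)=\la\Theta_s,\Pi\Theta_s\ra,\qquad n_\Xi(s)+|n_\Xi'(s)|\lesssim\|\Xi\|_+^2 .
\end{equation}
To justify the differentiation, replace $N$ by $\min(N,m)$ and let $m\to\infty$, using \eqref{eq:UV}.

\emph{Step 1. Energy cut-off.} The map $\Xi\mapsto n_\Xi(s)^{1/2}$ is a seminorm dominated by $\|\Xi\|_+$. By approximation in $H^1$ we may therefore assume that $\chi(h_{\phi_0})\psi_0=\psi_0$ for some real $\chi\in C_c(0,\infty)$. Put $H'=H-\|\phi_0\|^2$ and $\Xi=\chi(H')\Psi_0$. With $K=K_{\phi_0}$ and $X=\psi_0\otimes\Omega$ we have
\[
\|\Psi_0-\Xi\|_+^2\lesssim\la X,(K+M)(1-\chi(K))^2X\ra=\la\psi_0,(h_{\phi_0}+M)\psi_0\ra-\la X,f(K)X\ra,
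\]
where $f(E)=(E+M)(2\chi(E)-\chi(E)^2)$. By \eqref{eq:FS} and the resolvent identity, $K\to h_{\phi_0}\otimes1$ in the strong resolvent sense as $\epsilon\to0$. So the right side tends to zero. In particular $n_\Xi(0)\to0$, and it suffices to show that $n_\Xi\to0$ uniformly on $[-T,T]$.

\emph{Step 2. Narrow energy windows.} Choose a real $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta^2=1$, and put
\[
\Xi^E=\epsilon^{-1/2}\zeta\big((H'-E)/\epsilon\big)\,\Xi .
\]
Then $\int\|\Xi^E\|^2dE=\|\Xi\|^2$ and $\|(H'-E)\Xi^E\|\le\epsilon\|\Xi^E\|$. The last bound is preserved by the evolution. For small $\epsilon$, the vector $\Xi^E$ vanishes unless $E$ lies in a fixed compact interval $I\subset(0,\infty)$. By Proposition \ref{prop:force} and Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
n_{\Xi^E}(s)\le e^{C\lambda T}\big(n_{\Xi^E}(0)+CTe^{-\lambda^2}\|\Xi^E\|^2\big),\qquad|s|\le T .
\end{equation}
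Plancherel's theorem in $E$, followed by \eqref{eq:Nlip} and \eqref{eq:nprime}, gives
\[
\int n_{\Xi^E}(s)\,dE=\int|\hat\zeta(\tau)|^2\big\|\NN_{\phi^0_s}^{1/2}e^{-iH\alpha^2(s-\epsilon\tau)}\Xi\big\|^2d\tau=n_\Xi(s)+O(\epsilon).
\]
Integrating \eqref{eq:gronwall} in $E$, we obtain
\[
\limsup_{\epsilon\to0}\sup_{|s|\le T}n_\Xi(s)\le CTe^{C\lambda T-\lambda^2}.
\]
Since $C$ does not depend on $\lambda$, we can let $\lambda\to\infty$.
\end{proof}

Theorem \ref{thm:sharp} is proved in Section \ref{sec:alpha} and Theorem \ref{thm:generic} in Appendix \ref{sec:generic}. In Appendix \ref{sec:born} we deduce Theorem \ref{thm:born} from Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bound states}\label{sec:bound}

We prove Theorem \ref{thm:main}(a). We may assume $0\in J$. We drop the index $j$, and often also $s$, and write
\[
h=h_{\phi_s},\qquad e=e_j(\phi_s),\qquad P=|u_s\ra\la u_s|,\qquad B=\Phi(G-\sigma_{u_s}).
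\]
Let $\mathcal D^\pm=\bigcap_mH^{\pm1}\otimes D(N^m)$. By \eqref{eq:FS} and its adjoint, $B$ maps $\mathcal D^+$ to $\mathcal D^-$, at the cost of a factor $(N+1)^{1/2}$. The operator $\mathcal R$ maps $\mathcal D^-$ to $\mathcal D^+$. Both depend smoothly on $s$ and not at all on $\epsilon$. We have $PBP=0$ and $\mathcal A=\la u,B\mathcal RBu\ra_{L^2}$.

\subsection*{The Bogoliubov equation}
The operator $\mathcal A$ is symmetric, changes $N$ by at most two and satisfies $\|\mathcal A\Upsilon\|\lesssim\|(N+1)\Upsilon\|$. Let $\Upsilon^{(n)}$ solve \eqref{eq:bog} with $\mathcal A^{(n)}=1_{N\le n}\mathcal A1_{N\le n}$ in place of $\mathcal A$. Since
\[
\pm i[\mathcal A^{(n)},(N+1)^m]\le C_m(N+1)^m,
\]
all moments of $N$ in $\Upsilon^{(n)}$ are bounded on $J$, uniformly in $n$. Therefore $(\mathcal A-\mathcal A^{(n)})\Upsilon^{(n)}\to0$ uniformly, and by the symmetry of $N-\mathcal A$ the sequence $\Upsilon^{(n)}$ is Cauchy. Its limit solves \eqref{eq:bog} and belongs to $C^1(J;D(N^m))$ for every $m$. Uniqueness in this class also follows from symmetry.

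\subsection*{Bound in $\HH_-$}
Put $D=i\partial_s-N$ and
\[
X_0=u\otimes\Upsilon,\qquad X_1=-\mathcal RBX_0,\qquad X_2=\mathcal R\big(i(\partial_su)\otimes\Upsilon-BX_1\big).
\]
These vectors belong to $C^1(J;\mathcal D^+)$. From $PBP=0$ we get $(h-e)X_1=-BX_0$. From $\la u,\partial_su\ra=0$ and \eqref{eq:bog} we get
\[
P(DX_0-BX_1)=u\otimes(D+\mathcal A)\Upsilon=0,
\]
and therefore $(h-e)X_2=DX_0-BX_1$. Hence $X=X_0+\epsilon X_1+\epsilon^2X_2$ satisfies
\[
\big(\epsilon^2D-(h-e)-\epsilon B\big)X=\epsilon^3(DX_1-BX_2)+\epsilon^4DX_2 .
\]
The right side is $O(\epsilon^3)$ in $\HH_-$. By \eqref{eq:frame}, with $t=\alpha^2s$, the same is true of $(i\partial_t-H)e^{-i\alpha^2S(s)}W_{\phi_s}X$. Put $\Xi_s=e^{-i\alpha^2S(s)}W_{\phi_s}X_0$. Duhamel's formula in $\HH_-$, over a time interval of length $O(\epsilon^{-2})$, gives
\[
\|\Psi_{\alpha^2s}-\Xi_s\|_-\lesssim\epsilon .
\]

\subsection*{Bound in $\HH_+$}
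Let $E=e+\|\phi_s\|^2$, which is independent of $s$. By \eqref{eq:K},
\[
\|(H-E)\Xi_s\|_-\lesssim\|(\epsilon\Phi(G+\phi_s)+\epsilon^2N)X_0\|_-\lesssim\epsilon .
\]
Since $\Psi_0=\Xi_0$ and $H$ commutes with the evolution, also $\|(H-E)\Psi_t\|_-\lesssim\epsilon$. Thus
\[
\|\Psi_{\alpha^2s}-\Xi_s\|_+\lesssim\|(H-E)(\Psi_{\alpha^2s}-\Xi_s)\|_-+\|\Psi_{\alpha^2s}-\Xi_s\|_-\lesssim\epsilon .
\]
This is \eqref{eq:maina}. It implies \eqref{eq:mainN}, because $\|\NN_{\phi_s}^{1/2}\Xi_s\|=\epsilon\|N^{1/2}\Upsilon_s\|\lesssim\epsilon$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Scattering states}\label{sec:scatt}

In this section we prove Proposition \ref{prop:force}, first for a classical field and then for the quantum field. We write $I=[E_0,E_1]$.

\subsection{A classical field}

The key point is that a weak potential can hold a particle of positive energy only in a very spread-out state. We measure this by a Morrey--Campanato norm, as in \cite{PV}:
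\[
\mathcal M(u)=\|u\|_\infty^2+\sup_{y\in\R^3,\,R\ge1}\frac1R\int_{|x-y|<R}|u|^2\,dx .
\]

\begin{lemma}\label{lem:morrey}
Let $V$ be real with $|V|+\la x\ra|\nabla V|\le C_0\la x\ra^{-\kappa}$. There are $\eta,C>0$, depending only on $C_0$, $\kappa$ and $I$, such that the following holds. Let $E\in I$, let $U\in L^6$ be real with $\|\nabla U\|\le\eta$, let $u\in H^2$, and put $f=(-\Delta+V+U-E)u$. Then
\[
\mathcal M(u)\le C\big(\|\nabla U\|^2\|u\|^2+\|f\|\|u\|+\|f\|^2\big).
\]
\end{lemma}

We postpone the proof to Subsection \ref{sec:morrey}. For $\phi=e^{-i\theta}\phi_0$, $\xi\in L^2$ and $\nu\ge0$ put
\[
n=\|\xi\|^2+\nu,\qquad \mathsf k=h_{\phi+\xi}+2\re\la\phi,\xi\ra+n,\qquad|u|_\pm=\|(1-\Delta+n)^{\pm1/2}u\| .
\]

\begin{lemma}\label{lem:classical}
There is a $C$, and for each $\lambda\ge1$ a $C_\lambda$, such that for all $\theta,\xi,\nu$, all $E\in I$ and all $u\in H^1$,
\[
|\la u,V_{i\xi}u\ra|\le C(\lambda n+e^{-\lambda^2})\|u\|^2+C_\lambda|(\mathsf k-E)u|_-^2 .
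\]
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\delta=|(\mathsf k-E)u|_-$. By \eqref{eq:coercive}, $\mathsf k+M\asymp1-\Delta+n$. Hence
\[
|\la u,V_{i\xi}u\ra|\lesssim|u|_+^2\lesssim1+\delta^2 .
\]
This proves the claim if $\delta\ge\lambda^{-1}e^{-\lambda^2}$. It also does so if $n\ge n_0$, where $n_0>0$ is a small constant independent of $\lambda$.

In the remaining case put $v=(E+M)(\mathsf k+M)^{-1}u\in H^2$. Then
\[
u-v=(\mathsf k+M)^{-1}(\mathsf k-E)u,\qquad(\mathsf k-E)v=(E+M)(u-v),
\]
and both vectors are $O(\delta)$ in $H^1$. For small $n_0$, Lemma \ref{lem:morrey} applies with $V=V_\phi$, $U=V_\xi$ and the energy $E-2\re\la\phi,\xi\ra-n\in[E_0/2,2E_1]$. It gives $\mathcal M(v)\lesssim n+\delta$. We split the following integral into the region $|x-y|\le1$, dyadic shells up to the radius $e^{\lambda^2}$, and the rest:
\[
\|\sigma_v\|^2=2\pi^2\iint\frac{|v(x)|^2|v(y)|^2}{|x-y|}\,dx\,dy\lesssim\lambda^2\mathcal M(v)+e^{-\lambda^2}.
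\]
Consequently,
\[
|\la u,V_{i\xi}u\ra|\lesssim n^{1/2}\|\sigma_v\|+\delta\lesssim\lambda n+\lambda\delta+e^{-\lambda^2}\lesssim\lambda n+e^{-\lambda^2}.\qedhere
\]
\end{proof}

\subsection{The quantum field}

Following Lieb and Thomas \cite{LT}, we localize the electron, reduce to finitely many modes and use coherent states.

\begin{proof}[Proof of Proposition \ref{prop:force}]
Fix $\lambda$, write $K=K_\phi$ and let $\delta\in(0,1)$. We claim that for all sufficiently small $\epsilon$, and all $\Theta\in\HH_+$ whose support in $x$ lies in some ball of radius $1/\delta$,
\begin{equation}\label{eq:local}
|\la\Theta,\Pi\Theta\ra|\le C\la\Theta,(\lambda\NN+e^{-\lambda^2})\Theta\ra+C_\lambda'\big(\|(K-E)\Theta\|_-^2+\delta\|\Theta\|_+^2\big).
\end{equation}
Here $C$ is the constant of Lemma \ref{lem:classical}, and $C'_\lambda$ does not depend on $\delta$. The smallness of $\epsilon$ is uniform in $\theta$, $E$ and the ball.

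Let us first deduce the proposition. Take a real $\chi\in C_c^\infty(\{|x|<1\})$ with $\int\chi^2=1$ and put $\chi_y(x)=\delta^{3/2}\chi(\delta(x-y))$. Then
\begin{gather*}
\int\|\chi_y\Theta\|_+^2\,dy\lesssim\|\Theta\|_+^2,\\
\int\|(K-E)\chi_y\Theta\|^2\,dy\lesssim\|(K-E)\Theta\|^2+\delta^2\|\Theta\|_+^2 .
\end{gather*}
We apply \eqref{eq:local} to $\chi_y\Theta$ and integrate in $y$, using that $\chi_y$ commutes with $\Pi$ and $\NN$. For $\Theta$ as in the proposition we have $\|\Theta\|_+\lesssim\|\Theta\|$. So the last term in \eqref{eq:local} contributes at most a constant times $C_\lambda'(\epsilon^2+\delta)\|\Theta\|^2$. This is below $e^{-\lambda^2}\|\Theta\|^2$ if first $\delta$ and then $\epsilon$ are chosen small.

It remains to prove \eqref{eq:local}. By density we may take $\Theta\in D(A)$, supported in a closed ball $Q$ of radius $2/\delta$.

\emph{Step 1. Finitely many modes.} Choose $\Lambda\ge\delta^{-2}$ with $\|\phi_01_{|k|>\Lambda}\|\le\delta$. The set $\{G^<_x:x\in Q\}$ is compact in $L^2$, and moving $Q$ changes it by a unitary map. So there is a subspace $\mathfrak h\subset L^2(\{|k|\le\Lambda\})$ whose orthogonal projection $\pi_{\mathfrak h}$ satisfies
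\[
\|(1-\pi_{\mathfrak h})\phi\|\le\delta,\qquad\sup_{x\in Q}\|(1-\pi_{\mathfrak h})G^<_x\|\le\delta,
\]
and whose dimension $d<\infty$ is independent of $Q$ and $\theta$. Define $K'$ and $\Pi'$ like $K$ and $\Pi$, but with $G$ and $\phi$ in the argument of $\Phi$ replaced by $\pi_{\mathfrak h}G^<$ and $\pi_{\mathfrak h}\phi$. By \eqref{eq:UV},
\begin{equation}\label{eq:modes}
\|(K-K')\Theta\|_-+\|(\Pi-\Pi')\Theta\|_-\lesssim\delta\|\Theta\|_+ .
\end{equation}

\emph{Step 2. Coherent states.} Write $\F=\F(\mathfrak h)\otimes\F(\mathfrak h^\perp)$. The formula
\[
(\mathcal T\Theta)(\xi)=(\pi\epsilon^2)^{-d/2}\la W_\xi\Omega,\Theta\ra_{\F(\mathfrak h)},\qquad\xi\in\mathfrak h,
\]
defines an isometry from $\HH$ into $L^2(\mathfrak h;L^2\otimes\F(\mathfrak h^\perp))$. Let $b_l$ and $\xi_l$ be the components of $b$ and $\xi$ in an orthonormal basis of $\mathfrak h$. Then $\mathcal Tb_l^*=\overline{\xi_l}\,\mathcal T$. Expanding the square, we deduce
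\[
\|(\xi_l\mathcal T-\mathcal Tb_l)\Theta\|^2=\|b_l^*\Theta\|^2-\|b_l\Theta\|^2=\epsilon^2\|\Theta\|^2 .
\]
Let $\nu$ be $\epsilon^2$ times the number operator of $\F(\mathfrak h^\perp)$, so that $\NN=\sum_lb_lb_l^*-d\epsilon^2+\nu$. With this $\nu$ we define $n$, $\mathsf k$ and the norms $|\cdot|_\pm$ on the target space of $\mathcal T$. The two identities above give $\mathcal T^*n\mathcal T=\NN+d\epsilon^2$ and, for every $\Xi\in D(A)$,
\begin{multline}\label{eq:symbols}
\|(\mathcal T\NN-n\mathcal T)\Xi\|+\|(\mathcal TK'-\mathsf k\mathcal T)\Xi\|\\
+\|(\mathcal T\Pi'-V_{i\xi}\mathcal T)\Xi\|\le C_{d,\Lambda}\,\epsilon\|\Xi\|_+ .
\end{multline}
In particular, for small $\epsilon$,
\[
|\mathcal TA\Xi|_-\le|\mathcal T\Xi|_++C_{d,\Lambda}\epsilon\|\Xi\|_+\le2\|\Xi\|_+=2\|A\Xi\|_- .
\]
Taking $\Xi=A^{-1}(K'-E)\Theta$ here and using \eqref{eq:symbols} and \eqref{eq:modes}, we find for small $\epsilon$
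\[
|(\mathsf k-E)\mathcal T\Theta|_-\lesssim\|(K-E)\Theta\|_-+\delta\|\Theta\|_+ .
\]
Now apply Lemma \ref{lem:classical} to each component of $(\mathcal T\Theta)(\xi)$ in an eigenbasis of $\nu$, sum over the components and integrate in $\xi$. By \eqref{eq:modes} and \eqref{eq:symbols}, $\la\mathcal T\Theta,V_{i\xi}\mathcal T\Theta\ra$ differs from $\la\Theta,\Pi\Theta\ra$ by $O(\delta)\|\Theta\|_+^2$. This proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:morrey}}\label{sec:morrey}

We use the spherical energy method in the form given by Datchev \cite{Da}. The phase is obtained from a Riccati equation, as in \cite{DH}.

\emph{Step 1. A weighted inequality.} Let $r=|x-y|$. Let $w(r)$ be smooth, bounded, increasing and concave with $w(0)=0$. Let $\vartheta(r)$ be of class $C^2$, non-decreasing and eventually constant, and put $q=\vartheta'^2-\vartheta''$. We assume that $q$ is Lipschitz, and claim that
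\begin{equation}\label{eq:carleman}
\int e^{2\vartheta}\,\partial_r\big(w(E+q-V-U)\big)|u|^2\,dx\le C\|f\|\|u\|_{H^1},
\end{equation}
where $C$ depends only on the suprema of $w$, $|\vartheta|$ and $\vartheta'$.

By approximation we may assume $u,U\in C_c^\infty$. Regard $v=re^\vartheta u$ and $g=re^\vartheta f$ as functions of $r$ with values in $L^2(\mathbb S^2)$, and put $Y=E+q-V-U$. Then
\[
-v''+2\vartheta'v'-r^{-2}\Delta_{\mathbb S^2}v-Yv=g .
\]
With norms taken in $L^2(\mathbb S^2)$, the function $F=\|v'\|^2-r^{-2}\|\nabla_{\mathbb S^2}v\|^2+\la v,Yv\ra$ satisfies
\begin{align*}
(wF)'={}&(w'+4w\vartheta')\|v'\|^2+\Big(\frac{2w}r-w'\Big)\frac{\|\nabla_{\mathbb S^2}v\|^2}{r^2}\\
&+\la v,\partial_r(wY)v\ra-2w\re\la g,v'\ra .
\end{align*}
The first two terms are non-negative, and $wF$ vanishes at $0$ and at infinity. By Hardy's inequality, $\int\|v'\|^2dr\lesssim\|u\|_{H^1}^2$. Integration in $r$ yields \eqref{eq:carleman}.

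We also use the standard elliptic bounds $\|u\|_{H^1}\lesssim\|u\|+\|f\|$ and
\begin{equation}\label{eq:elliptic}
\|u\|_{L^\infty(\{|x-z|<1\})}\lesssim\|u\|_{L^2(\{|x-z|<2\})}+\|f\|_{L^2(\{|x-z|<2\})},
\end{equation}
which hold uniformly in $z$ for $\eta\le1$. If $0<m\le1$ and $|\nabla\log m|\le2$, then summing \eqref{eq:elliptic} over unit balls gives
\begin{equation}\label{eq:absorb}
\int m|U||u|^2\,dx\lesssim\eta\int m|u|^2\,dx+\|f\|^2 .
\end{equation}
We abbreviate
\[
\mathcal E=\int|\nabla U||u|^2\,dx+\|f\|\|u\|+\|f\|^2 .
\]

\emph{Step 2. The center $y=0$.} Let $w'=(1+r/L)^{-1-\kappa}$ with $L\ge1$. Then $w\le r$, $w(\infty)=L/\kappa$ and $w/w'\lesssim r(1+r/L)^\kappa$. Hence
\[
|\partial_r(wV)|\lesssim(\la r\ra^{-\kappa}+L^{-\kappa})\,w'
\]
uniformly in $L$. So there are $q_0,r_0\ge1$ such that
\[
\partial_r(wV)\le(E_0/4+q_01_{r\le r_0})\,w'\qquad\text{for all } L\ge r_0 .
\]
Define $q=q_0$ for $r\le r_0$, and
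\[
wq=\Big(q_0w(r_0)-\frac{E_0}4\big(w-w(r_0)\big)\Big)_+\qquad\text{for } r\ge r_0 .
\]
We fix $L$ so large that $q$ has compact support. Then $\partial_r(w(E+q-V))\ge E_0w'/2$. Solve $z'=z^2-q$ backwards in $r$, with $z=0$ beyond the support of $q$. The solution stays in $[0,\max\sqrt q]$, so $\vartheta=\int_0^rz$ is admissible. For small $\eta$, \eqref{eq:carleman} and \eqref{eq:absorb} with $m=w'$ give
\begin{equation}\label{eq:origin}
\int\la x\ra^{-1-\kappa}|u|^2\,dx\lesssim\mathcal E .
\end{equation}

\emph{Step 3. An arbitrary center.} Now take $\vartheta=0$ and $w=1-e^{-r/R}$ with $R\ge1$, so that $w,w'\le1$. Since $V$ tends to zero at infinity,
\[
\partial_r(wV)\le E_0w'/2+C\la x\ra^{-1-\kappa}
\]
uniformly in $y$ and $R$. For small $\eta$, the bounds \eqref{eq:carleman}, \eqref{eq:absorb} and \eqref{eq:origin} give $\int w'|u|^2\,dx\lesssim\mathcal E$. Together with \eqref{eq:elliptic} this shows that
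\[
\mathcal M(u)\lesssim\mathcal E\le\|\nabla U\|\|u\|\,\mathcal M(u)^{1/2}+\|f\|\|u\|+\|f\|^2 .
\]
Since $\mathcal M(u)<\infty$, the lemma follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The time scale $\alpha$}\label{sec:alpha}

We prove Theorem \ref{thm:sharp} for $t\ge0$; negative times are treated in the same way. We use \eqref{eq:frame} along the solution of \eqref{eq:LP}. The vector $\Theta_t=\mathcal W_t^*\Psi_t$ is bounded in $\HH_+$ and solves $i\partial_t\Theta_t=L_t\Theta_t$. Moreover, $\|R(t)\|=\|\Theta_t-\psi_t\otimes\Omega\|$. We shall need the identity
\begin{equation}\label{eq:create}
\|a^*(G^>)v\otimes\Omega\|^2_{H^{-r}\otimes\F}=\int|\hat v(p)|^2\int_{|k|>\Lambda}\frac{dk}{|k|^2\la p+k\ra^{2r}}\,dp .
\end{equation}
For $r=3/4$ the inner integral is $O((1+\Lambda)^{-1/2})$, by rearrangement. For $r=2$ it is $O(\la p\ra^{-2})$, as one sees by splitting at $|k|=|p|/2$.

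\subsection{Proof of (a)}

Put $\chi_t=(1-\Delta)^{-1}a^*(G)\psi_t\otimes\Omega$. By \eqref{eq:create}, $\chi_t$ is bounded in $\HH_+$. Since $\partial_t\psi_t$ is bounded in $H^{-1}$, the derivative $\partial_t\chi_t$ is bounded in $\HH$. Using \eqref{eq:Z} and \eqref{eq:FS} we find
\begin{align*}
(i\partial_t-L_t)\,\psi_t\otimes\Omega&=-\epsilon a^*(G)\psi_t\otimes\Omega+O_\HH(\epsilon),\\
(i\partial_t-L_t)\,\chi_t&=-a^*(G)\psi_t\otimes\Omega+O_\HH(1)+O_{\HH_-}(\epsilon).
\end{align*}
The vector $D_t=\Theta_t-\psi_t\otimes\Omega+\epsilon\chi_t$ is bounded in $\HH_+$, and the singular terms cancel in $(i\partial_t-L_t)D_t$. Therefore $\partial_t\|D_t\|^2\lesssim\epsilon\|D_t\|+\epsilon^2$, that is, $\partial_t(\|D_t\|^2+\epsilon^2)^{1/2}\lesssim\epsilon$. Since $\|D_0\|\lesssim\epsilon$, this proves (a).

\subsection{Averaging}

Write $h=h_{\phi_0}$, $\tau=\epsilon t\in[0,T]$ and $\tilde\Theta(\tau)=e^{iht}\Theta_t$. The operators $e^{iht}$ are uniformly bounded on $H^r$ for $|r|\le1$. Since $V_{i\sigma_\psi}=0$, we have $\partial_tV_{\phi_t}=-\epsilon^2V_{i\phi_t}$. Also $\|\phi_t-\phi_0\|\lesssim\epsilon$. Hence
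\begin{equation}\label{eq:interaction}
i\partial_\tau\tilde\Theta=e^{iht}B_te^{-iht}\tilde\Theta,\qquad
B_t=\Phi(G-\sigma_{\psi_t})-\tau V_{i\phi_0}+V_{r_t}+\epsilon N,
\end{equation}
with $\|r_t\|\lesssim\epsilon$. Thus $1_{N\le2}\tilde\Theta$ is uniformly Lipschitz in $\tau$ with values in $H^{-1}\otimes\F$, and it is bounded in $H^1\otimes\F$. By interpolation,
\begin{equation}\label{eq:holder}
\|1_{N\le2}(\tilde\Theta(\tau)-\tilde\Theta(\tau'))\|_{H^{3/4}\otimes\F}\lesssim|\tau-\tau'|^{1/8}.
\end{equation}
Let $\mathcal K=H^{-3/4}\otimes1_{N\le2}\F$. Suppose that $Y:[0,\infty)\to\mathcal K$ is bounded and continuous and has a mean value $\overline Y=\lim_{S\to\infty}S^{-1}\int_0^SY\,dt$. Approximating $\tilde\Theta$ by step functions with the help of \eqref{eq:holder}, we see that for $l=0,1$,
\begin{equation}\label{eq:average}
\sup_{\tau\le T}\Big|\int_0^\tau(\tau')^l\big\la Y(\tau'/\epsilon)-\overline Y,\tilde\Theta(\tau')\big\ra\,d\tau'\Big|\to0\qquad\text{as }\epsilon\to0 .
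\end{equation}

We call a vector \emph{continuous} if it is orthogonal to all eigenfunctions of $h$. The RAGE theorem \cite[Theorem XI.115]{RS} says that $\|\mathcal Ce^{-iht}v\|^2$ has mean value zero if $v\in H^1$ is continuous and $\mathcal C:H^1\to L^2$ is compact. Let $P_e$ be the eigenprojections of $h$.

\begin{lemma}\label{lem:means}
For $f\in L^6$ the function $e^{iht}fe^{-iht}\psi_0$ has the mean value $[f]\psi_0:=\sum_eP_efP_e\psi_0$ in $L^2$. If $\psi_0$ is as in Theorem \ref{thm:sharp}(b), then $Y_0(t)=e^{iht}a^*(G)e^{-iht}\psi_0\otimes\Omega$ has a mean value in $\mathcal K$, and this mean value belongs to $\psi_0\otimes\F$.
\end{lemma}

\begin{proof}
The first assertion follows from the mean ergodic theorem for eigenfunctions and from the RAGE theorem for continuous vectors. It extends to all $\psi_0$ by linearity and density in $H^1$.

For the second assertion we may replace $G$ by $G^<$, because of \eqref{eq:create}. Put
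\[
\mathsf m_S(k)=\frac1S\int_0^Se^{iht}e^{ik\cdot x}e^{-iht}\,dt .
\]
If $\psi_0$ belongs to a simple eigenvalue $e$, then $\mathsf m_S(k)\psi_0\to P_ee^{ik\cdot x}\psi_0\in\mathbb C\psi_0$, and we conclude by dominated convergence.

Let $\psi_0$ be continuous. Define $\mathsf m^0_S(k)$ like $\mathsf m_S(k)$, with $-\Delta$ in place of $h$. By Duhamel's formula, $e^{-iht}-e^{i\Delta t}$ is compact from $H^1$ to $L^2$, and hence so is $\mathsf m_S(k)-\mathsf m_S^0(k)$. Moreover,
\[
\|\mathsf m_{S'}(k)\psi_0\|\le\frac1{S'}\int_0^{S'}\|\mathsf m_S(k)e^{-iht}\psi_0\|\,dt+\frac{2S}{S'} .
\]
By the RAGE theorem we can replace $\mathsf m_S$ by $\mathsf m^0_S$ on the right side as $S'\to\infty$. Computing $\mathsf m_S^0$ in Fourier space, we obtain
\begin{multline*}
\limsup_{S'\to\infty}\int_{|k|\le\Lambda}\|\mathsf m_{S'}(k)\psi_0\|^2\frac{dk}{|k|^2}\\
\lesssim\sup_p\int\min\Big(1,\frac1{S^2(k^2+2p\cdot k)^2}\Big)\frac{dk}{|k|^2}\lesssim S^{-1/2}.
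\end{multline*}
The last step uses polar coordinates and $|r(r+c)|\ge\min(|r|,|r+c|)^2$. Since $S$ is arbitrary, the mean value is zero.
\end{proof}

\subsection{Proof of (b)}

In both cases $[V_{i\phi_0}]\psi_0=\beta\psi_0$ with a real $\beta$. The function $\tilde\psi(\tau)=e^{iht}\psi_t$ solves \eqref{eq:interaction} without the terms containing $\Phi$ and $N$. So the analogue of \eqref{eq:average} holds for it, and $m(\tau)=\la\psi_0,\tilde\psi(\tau)\ra$ satisfies
\begin{equation}\label{eq:m}
m(\tau)=1+i\beta\int_0^\tau\tau'm(\tau')\,d\tau'+o(1)
\end{equation}
uniformly on $[0,T]$. Hence $m(\tau)\to e^{i\beta\tau^2/2}$. Since $\|\tilde\psi\|=1$, it follows that $\tilde\psi(\tau)\to e^{i\beta\tau^2/2}\psi_0$ in $L^2$. By \eqref{eq:sigma}, $\sigma_{\psi_t}-\sigma_{e^{-iht}\psi_0}\to0$, and therefore, in $\mathcal K$,
\[
e^{iht}\Phi(G-\sigma_{\psi_t})e^{-iht}\psi_0\otimes\Omega=(1-|\psi_0\ra\la\psi_0|)Y_0(t)+o(1).
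\]
The first term on the right has mean value zero by Lemma \ref{lem:means}. So \eqref{eq:average} shows that $\la\psi_0\otimes\Omega,\tilde\Theta(\tau)\ra$ satisfies \eqref{eq:m} as well. Thus $\tilde\Theta$ and $\tilde\psi\otimes\Omega$ have the same limit, uniformly on $[0,T]$. This proves (b).

\subsection{Proof of (c)}

We first show that $[f]\psi_0\notin\mathbb C\psi_0$ for some $f\in C_c^\infty$. Suppose, on the contrary, that $[f]\psi_0=\ell(f)\psi_0$ for all such $f$. Since $\psi_0$ is not continuous, $u=P_e\psi_0\ne0$ for some $e$. Then
\[
P_efu=\ell(f)u,\qquad \ell(f)=\|u\|^{-2}\int f|u|^2\,dx .
\]
In particular $\ell\ne0$, so $\psi_0$ has no continuous component. Any $v\perp u$ in the range of $P_e$ satisfies $\bar vu=0$, so $e$ is simple by \eqref{eq:ucp}. Hence $u$ is a multiple of a real function, and
\[
e=\|u\|^{-2}\int\big(|\nabla|u||^2+V_{\phi_0}|u|^2\big)\,dx
\]
is determined by $\ell$. So only one eigenvalue occurs and $\psi_0=u$, which was excluded.

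We can therefore choose normalized $g\in L^2$ and $v\in H^1$ such that $v\perp\psi_0$ and $\mu:=\la v,[\overline{Z_g}]\psi_0\ra\ne0$. Put
\[
v_0=\psi_0,\quad v_1=v,\quad \Xi_0=\Omega,\quad\Xi_1=a^*(g)\Omega,\qquad m_{jl}(\tau)=\la v_j\otimes\Xi_l,\tilde\Theta(\tau)\ra .
\]
For $\tau\le1$, the numbers $m_{00}-1$, $m_{01}$ and $m_{10}$ are $O(\tau)$. The vector $e^{iht}B_te^{-iht}v\otimes\Xi_1$ is bounded in $\mathcal K$. So by \eqref{eq:holder} we may replace $\tilde\Theta(\tau)$ by $\psi_0\otimes\Omega$ in the equation for $m_{11}$:
\[
i\partial_\tau m_{11}=\la v,e^{iht}\overline{Z_g}e^{-iht}\psi_0\ra+O(\tau^{1/8}).
\]
By Lemma \ref{lem:means}, $m_{11}=-i\tau(\mu+\delta(t)+O(\tau^{1/8}))$, where $\delta(t)$ does not depend on $\epsilon$ and tends to zero as $t\to\infty$. Thus $|\det(m_{jl})|\ge|\mu|\tau/2$ if $t$ is large and $\tau$ is small.

The matrix $(m_{jl})$ has norm at most one, so its distance from the singular matrices is at least $|\det(m_{jl})|$. For a product vector the corresponding matrix is singular. Since $e^{iht}\mathcal W_t^*$ preserves product vectors, the distance $d$ of $\Psi_t$ from them is at least $|\mu|\tau/2$.

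Finally, by the Schmidt decomposition both partial traces of $|\Psi_t\ra\la\Psi_t|$ have largest eigenvalue $1-d^2$. Their trace distance from any pure state is therefore at least $2d^2$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Global existence of the branches}\label{sec:generic}

We prove Theorem \ref{thm:generic}. We have
\[
Z_{\phi[\rho]}=-2\pi^2|x|^{-1}*\rho,\qquad V_{\phi[\rho]}=-4\pi^2|x|^{-1}*\re\rho .
\]
If $\rho\in\mathcal X$, then $\la x\ra^2\rho\in L^1\cap L^6$. Hence $\rho\mapsto\phi[\rho]$ is continuous from $\mathcal X$ to $L^2$, and Assumption \ref{ass} holds with $\kappa=1$.

\subsection*{No branch reaches the threshold}
Let $\rho\in\mathcal X_1$. Along a branch, and at a finite endpoint of it, we have $\phi^j_s=\phi[\rho_s]$ with
\[
\rho_s=e^{-is}\rho+i\int_0^se^{-i(s-s')}(u^j_{s'})^2\,ds'\in L^1 .
\]
Its total charge $1+e^{-is}(\int\rho\,dx-1)$ has positive real part. For $0\ne v\in C_c^\infty$ put $v_L=L^{-3/2}v(\cdot/L)$. By dominated convergence,
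\[
\lim_{L\to\infty}L\la v_L,h_{\phi[\rho_s]}v_L\ra=-4\pi^2\int\re\rho_s\,dx\int\frac{|v|^2}{|x|}\,dx<0 .
\]
Taking functions $v$ with disjoint supports, we see that all min-max values of $h_{\phi[\rho_s]}$ are negative. The same argument applies to $h_{\phi[\rho]}$.

Let $\Sigma\subset L^2$ be the set of fields with a degenerate negative eigenvalue. By Lemma \ref{lem:branch}, the $j$-th branch can only end at a point of $\Sigma$ where $e_j$ is degenerate. Since ground states are simple, $I_1=\R$.

\subsection*{A Gaussian measure}
Let $\mathcal G$ be the set of $\rho\in\mathcal X_1$ such that $\phi_0=\phi[\rho]$ lies in every $\OO_j$, every $I_j$ equals $\R$, and $\ker h_{\phi_0}=\{0\}$. These $\rho$ have the property claimed in the theorem. The condition $[-T,T]\subset I_j$ is open. For each $f\in L^2$ the function
\[
\phi\mapsto\|1_{\{0\}}(h_\phi)f\|^2=\inf_{m\ge1}\la f,(1+mh_\phi^2)^{-1}f\ra
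\]
is upper semicontinuous. So $\mathcal G$ is a $G_\delta$ set, and it remains to show that it is dense.

Let $\zeta_1,\zeta_2$ be independent real white noises and put
\[
\rho=\la x\ra^{-6}(1-\Delta)^{-3/2}(\zeta_1+i\zeta_2).
\]
The operator $\la x\ra^{-2}(1-\Delta)^{-3/2}$ is Hilbert--Schmidt from $L^2$ to $H^1$ and has dense range. So $\rho$ is a Gaussian vector with full support in $\mathcal X$. Let $\PP$ be the law of $\phi[\rho]$ in $L^2$. It is invariant under multiplication by $e^{i\theta}$. Its Cameron--Martin space is dense in $L^2$ and carries the norm $\|\phi[\rho]\|_{\rm CM}=\|\la x\ra^6\rho\|_{H^3}$. It suffices to prove that, $\PP$-almost surely, $\ker h_{\phi_0}=\{0\}$, $\phi_0\notin\Sigma$, and no branch ends at a point where its eigenvalue is negative and degenerate.

For the kernel, choose a Cameron--Martin vector $\xi$ with $V_\xi$ positive and bounded. For fixed $\phi$, the kernels of $h_\phi+\tau V_\xi$ for different $\tau\in\R$ are orthogonal in the separable space $L^2(V_\xi\,dx)$. So only countably many of them are non-trivial, and Fubini's theorem gives the claim.

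\subsection*{Degeneracies have codimension two}
We use the von Neumann--Wigner argument; compare \cite{Te}. We claim that $\Sigma$ is covered by countably many sets $\{\phi\in O:\Gamma(\phi)=0\}$, where $O$ is an open ball, $\Gamma:O\to\R^2$ is Lipschitz and
\begin{equation}\label{eq:tube}
\PP(O_\delta)\lesssim\delta^2,\qquad O_\delta:=\{\phi\in O:|\Gamma(\phi)|<\delta\}.
\end{equation}
In particular $\PP(\Sigma)=0$.

Let $J\subset(-\infty,0)$ be a compact interval with rational endpoints. Let $\Sigma_J$ be the set of $\phi$ for which the spectrum of $h_\phi$ in $J$ is a single degenerate eigenvalue in the interior of $J$. The sets $\Sigma_J$ cover $\Sigma$. Near $\phi_*\in\Sigma_J$ choose real orthonormal $v_1,v_2$ in the range of $1_J(h_\phi)$, depending smoothly on $\phi$, and put
\[
\Gamma(\phi)=\big(\la v_1,h_\phi v_1\ra-\la v_2,h_\phi v_2\ra,\ 2\la v_1,h_\phi v_2\ra\big).
\]
This map vanishes on $\Sigma_J$, and its derivative at $\phi_*$ is
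\[
\xi\mapsto\Big(\int V_\xi(v_1^2-v_2^2)\,dx,\ 2\int V_\xi v_1v_2\,dx\Big).
\]
Every non-trivial real combination of $v_1^2-v_2^2$ and $v_1v_2$ is a product of two eigenfunctions. By \eqref{eq:ucp} the derivative is onto. It is therefore invertible on some real plane $\mathfrak p$ in the Cameron--Martin space. On a small ball $O$ around $\phi_*$ we then have $|\Gamma(\phi)-\Gamma(\phi')|\gtrsim\|\phi-\phi'\|$ whenever $\phi-\phi'\in\mathfrak p$. So the slices of $O_\delta$ parallel to $\mathfrak p$ have diameter $O(\delta)$, and \eqref{eq:tube} follows from Fubini's theorem. By separability, countably many such balls cover $\Sigma_J$.

\subsection*{Transport of the measure}
Fix $j$. For $m\in\mathbb N$ let $\OO_{j,m}$ be the interior of
\[
\{\phi\in\OO_j:\|\sigma_{u_j(\phi)}\|_{\rm CM}\le m\}.
\]
We claim that for every open $Q\subset L^2$ and $0\le s\le T$,
\begin{equation}\label{eq:transport}
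\PP\big(\phi^j_{s'}\in\OO_{j,m}\text{ for all }s'\in[0,s],\ \phi^j_s\in Q\big)\le C_{m,T}\,\PP(Q)^{3/4}.
\end{equation}
Let $F$ be the standard normal distribution function and put $g_r(p)=F(F^{-1}(p)+r)$ for $r\ge0$. These functions are increasing and concave, with $g_r\circ g_{r'}=g_{r+r'}$ and $g_r(p)\le C_rp^{3/4}$. The Gaussian shift inequality \cite{KL} says that translating a set of measure $p$ by a vector of Cameron--Martin norm at most $r$ produces a set of measure at most $g_r(p)$.

Let $\mathcal S_\tau(\phi)=\phi-i\tau\sigma_{u_j(\phi)}$ on $\OO_{j,m}$, and $\mathcal S_\tau(\phi)=\phi$ elsewhere. In terms of $\rho$, this map fixes $\re\rho$ and translates the independent variable $\im\rho$ by a vector that depends only on $\re\rho$. By the shift inequality, Fubini's theorem and Jensen's inequality,
\[
\PP(\mathcal S_\tau^{-1}Q')\le g_{\tau m}(\PP(Q'))
\]
for every Borel set $Q'$. Using the invariance of $\PP$ under phases and iterating, we get
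\[
\PP\big((e^{-is/l}\mathcal S_{s/l})^l\phi_0\in Q\big)\le g_{sm}(\PP(Q)),\qquad l\in\mathbb N .
\]
The iterates form a consistent one-step scheme for \eqref{eq:branch}. They converge to $\phi^j_s$ as $l\to\infty$ whenever the trajectory stays in the open set $\OO_{j,m}$ during $[0,s]$. Fatou's lemma gives \eqref{eq:transport}.

\subsection*{Conclusion}
Suppose that $e_j(\phi_*)<-2\beta^2$ with $\beta>0$. For $\phi$ near $\phi_*$ let $u$ be any real normalized eigenfunction for $e_j(\phi)$. The function $v=e^{\min(\beta|x|,l)}u$ satisfies Agmon's inequality
\[
\|\nabla v\|^2+\beta^2\|v\|^2\le\int|V_\phi|v^2\,dx\le Ce^{2\beta R}+C\|V_\phi\|_{L^6(\{|x|>R\})}\|v\|_{H^1}^2 .
\]
For large $R$ the last term can be absorbed, uniformly near $\phi_*$. Letting $l\to\infty$, we find that $\|e^{\beta|x|}u\|$ is bounded near $\phi_*$. Since $V_\phi\in L^6$ and $\nabla V_\phi\in L^2$, local elliptic estimates bound the $H^3$ norm of $u$ on a unit ball by its $L^2$ norm on the doubled ball. Hence $\|\sigma_u\|_{\rm CM}=\|\la x\ra^6u^2\|_{H^3}$ is bounded near $\phi_*$.

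Now suppose that the $j$-th branch ends at a time $s_*\in(0,T]$, at a point where $e_j$ is negative and degenerate. The trajectory on $[0,s_*]$, including its limit point, is compact. So for some $m$ it stays in $\OO_{j,m}$ during $[0,s_*)$. Its limit lies in one of the sets $\{\phi\in O:\Gamma(\phi)=0\}$. There are countably many choices of $j$, $m$, $T\in\mathbb N$ and $(O,\Gamma)$, and we fix one.

Let $\ell_\delta(\phi_0)$ be the amount of time in $[0,T]$ that the branch spends in $O_\delta$ before it first leaves $\OO_{j,m}$, with $\ell_\delta=0$ outside $\OO_{j,m}$. The branch has bounded speed and $\Gamma$ is Lipschitz. So on the event just described, $\liminf_{\delta\to0}\ell_\delta/\delta>0$. On the other hand, \eqref{eq:tube} and \eqref{eq:transport} give
\[
\int\ell_\delta\,d\PP\lesssim\delta^{3/2}.
\]
By Fatou's lemma the event has probability zero. Negative times are treated in the same way. This proves Theorem \ref{thm:generic}. \qed

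\section{The distribution of the field}\label{sec:born}

We deduce Theorem \ref{thm:born} from Theorem \ref{thm:main}. The expansion of $\psi_0$ converges in $H^1$. Write $\Psi_{\alpha^2s}=\sum_j\Psi^j$, where $\Psi^j$ is the evolution of the $j$-th component. The $\Psi^j$ are orthogonal and $\|\Psi^j\|^2=p_j$. The series converges in $\HH_+$, uniformly in $s$ and $\alpha$. The $\phi^j_s$ are uniformly bounded by Lemma \ref{lem:branch}. We may therefore assume that the sum is finite.

Regard $b\Theta=(b_k\Theta)_{k\in\R^3}$ as a vector in $L^2\otimes\HH$. Then $\gamma_t=\tr_\HH|b\Psi_t\ra\la b\Psi_t|$. Theorem \ref{thm:main} gives, uniformly in $|s|\le T$,
\[
\|b\Psi^j-\phi^j_s\otimes\Psi^j\|^2=\la\Psi^j,\NN_{\phi^j_s}\Psi^j\ra\to0 .
\]
Hence $b\Psi_{\alpha^2s}=\sum_j\phi^j_s\otimes\Psi^j+o(1)$, and \eqref{eq:born1} follows from the orthogonality of the $\Psi^j$. Similarly,
\[
\big\|\big(e^{i\epsilon\Phi(g)}-e^{2i\re\la g,\phi^j_s\ra}\big)\Psi^j\big\|\le2\|g\|\,\|(\NN_{\phi^j_s}+\epsilon^2)^{1/2}\Psi^j\|\to0,
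\]
which together with the orthogonality gives \eqref{eq:born2}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
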